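\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\AT}{\operatorname{AT}}
\newcommand{\Q}{\mathbb{Q}}

\title{A short proof of the collapse theorem for Alon--Tarsi numbers of joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sikora proved that, for a uniquely $\chi$-colourable graph $G$, the join $G\vee K_k$ has Alon--Tarsi number $\chi+k$ exactly when a certain multigraph $M_G$ on $\chi$ vertices has Alon--Tarsi number at most $\chi+k$. The original proof rests on Schur functions, the dual Cauchy identity and Lagrange interpolation. We give a proof of less than a page whose only algebraic tool is the basic Combinatorial Nullstellensatz. We move the edges of $G$ onto one representative of each colour class and then delete vertices of small degree.

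We also give elementary proofs of Sikora's general bounds on the number of universal vertices needed, and of the exact formula for bipartite graphs. For graphs on $n\ge2$ vertices, the largest number needed turns out to be exactly $\lfloor(n-2)^2/8\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs and multigraphs in this note are finite, nonempty and loopless, and graphs have no parallel edges. For a multigraph $H$, the \emph{join} $H\vee K_k$ arises by adding $k$ \emph{universal vertices}, each joined by a single edge to every other vertex, old or new.

Once $V(H)$ is linearly ordered, the \emph{graph polynomial} of $H$ is
\[
P_H=\prod_{vw\in E(H),\ v<w}(x_v-x_w),
\]
with one factor for each edge. A change of order affects only its sign. By a \emph{monomial of} a polynomial we always mean one with nonzero coefficient. The \emph{Alon--Tarsi number} $\AT(H)$ is the smallest $q$ for which some monomial of $P_H$ has all its exponents below $q$. It is an upper bound for the choice number, and hence for the chromatic number $\chi(H)$ \cite{AT}.

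Ohba \cite{Ohba} showed that the choice number of $G\vee K_k$ equals its chromatic number once $k$ is large. Sikora \cite{Sikora} recently proved the same for the Alon--Tarsi number, and studied the threshold
\[
f(G)=\min\{k\ge0:\AT(G\vee K_k)=\chi(G)+k\}.
\]
Our purpose is to give an elementary proof of the central theorem of that paper. Below, $\chi$ stands for $\chi(G)$ and $n$ for $|V(G)|$. We write $e(G)$ for the number of edges of $G$, and $e(X,Y)$ for the number that run between disjoint sets $X$ and $Y$.

\subsection{Collapse to a multigraph}
A graph or multigraph with chromatic number $\chi$ is \emph{uniquely $\chi$-colourable} if all its proper $\chi$-colourings have the same colour classes. For such a graph $G$, call the classes $V_1,\dots,V_\chi$ and put $m_i=|V_i|$. The multigraph $M_G$ has vertices $1,\dots,\chi$, and the multiplicity of the edge $ij$ is
\begin{equation}\label{eq:mu}
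\mu_{ij}=e(V_i,V_j)-m_i-m_j+2 .
\end{equation}
These numbers are positive, as we recall in Section~\ref{sec:collapse}.

\begin{theorem}[{Collapse theorem \cite[Theorem~1.3]{Sikora}}]\label{thm:collapse}
Let $G$ be a uniquely $\chi$-colourable graph and let $k\ge0$. Then $\AT(G\vee K_k)=\chi+k$ if and only if $\AT(M_G)\le\chi+k$. In particular, $f(G)=\AT(M_G)-\chi$.
\end{theorem}

\subsection{Bounds and exact values}
The other theorems in the introduction of \cite{Sikora} concern graphs that may have many colourings. The first shows that $f$ is always finite. Let $K_{m\star\chi}$ be the complete multipartite graph with $\chi$ parts of size $m$.

\begin{theorem}[{\cite[Theorem~1.1]{Sikora}}]\label{thm:bounds}
Suppose that some proper $\chi$-colouring of $G$ has no class larger than $m$. Then
\[
\max_{G'\subseteq G}\frac{e(G')-(\chi-1)|V(G')|}{\chi}\ \le\ f(G)\ \le\ (\chi-1)\Bigl\lfloor\frac{(m-1)^2}{2}\Bigr\rfloor .
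\]
For $G=K_{m\star\chi}$ the right inequality is an equality, and so is the left one if $m$ is even.
\end{theorem}

Let $F(n)$ be the largest value of $f$ on graphs with $n$ vertices.

\begin{theorem}\label{thm:edges}
If $V_1,\dots,V_\chi$ are the classes of a proper $\chi$-colouring of $G$, then
\[
f(G)\le\max_i\bigl\lfloor e(V_i,V(G)\setminus V_i)/2\bigr\rfloor .
\]
Moreover, $F(n)=f(K_{\lceil n/2\rceil,\lfloor n/2\rfloor})=\lfloor(n-2)^2/8\rfloor$ for all $n\ge2$.
\end{theorem}

The inequality is from \cite[Theorem~1.2]{Sikora}, where $F(n)$ is determined up to $O(n)$. The exact value answers \cite[Question~9.3]{Sikora}, although it can also be deduced quickly from Lemma~5.8 of that paper.

Finally, write $\beta(C)=e(C)-|V(C)|+1$ for a connected graph $C$.

\begin{theorem}[{\cite[Theorem~1.4]{Sikora}}]\label{thm:bip}
If $\chi(G)=2$, then $f(G)$ is the sum of $\lfloor\beta(C)/2\rfloor$ over the components $C$ of $G$.
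\end{theorem}

\subsection{Method}
Put $q=\chi+k$. By the Combinatorial Nullstellensatz, the values of a graph polynomial on $\{1,\dots,q\}^V$, together with its degree, decide whether the Alon--Tarsi number is at most $q$. For a uniquely $q$-colourable multigraph these values depend only on the colour classes and on the number of edges between each two of them. We may therefore move edges, provided that we keep these numbers and keep the colouring unique. We move them so that the join becomes a copy of $M_G$ with vertices of degree $q-1$ attached, and such vertices can be deleted. This explains \eqref{eq:mu}: attaching the other vertices of $V_i$ and $V_j$ uses up $(m_i-1)+(m_j-1)$ edges, and $\mu_{ij}$ edges are left over.

\subsection{Related work}
The only earlier proofs of Theorem~\ref{thm:collapse} known to us are in \cite{Sikora}. They express a coefficient of $P_{G\vee K_k}$ as a Schur coefficient of a weighted sum over colourings, and then as a constant term. The first step is done either by the dual Cauchy identity and interpolation, or by the quantitative Nullstellensatz and the involution $\omega$ on symmetric functions. We assume no result of \cite{Sikora}.

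The closest precursor of our argument is due to Hefetz \cite{Hefetz}, who proved $\AT(G)=\chi$ for uniquely colourable graphs under conditions on edge counts and parities. Those proofs already single out representatives of colour classes and add parallel edges between classes, before evaluating a sum over colourings. Reducing a graph polynomial on a grid of colours goes back to Alon and Tarsi \cite{AT}. It was applied to uniquely list-colourable graphs by Dinitz and Martin \cite{DM}, and to uniquely colourable graphs by Hillar and Windfeldt \cite{HW}. Forcing a unique colouring by joining representatives to all other classes is the device of \cite[Corollary~5.3]{Sikora}. The lemmas of Section~\ref{sec:prelim} are standard. Our contribution is to compare $G$ with a rearranged multigraph, so that no sum over colourings has to be evaluated.

In Section~\ref{sec:bounds} the lower bounds follow the counting arguments of \cite{Sikora}. The upper bounds use a sum-of-squares observation of Petrov and Gordeev \cite[Section~4.3]{PG} in place of Dyson's identity and integration over a torus.

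\subsection{Organisation}
Section~\ref{sec:prelim} contains the tools and Section~\ref{sec:collapse} proves Theorem~\ref{thm:collapse}. A reader interested only in that theorem can stop there. Theorems~\ref{thm:bounds} and~\ref{thm:edges} are derived in Section~\ref{sec:bounds}, and Theorem~\ref{thm:bip} in Section~\ref{sec:bip}. Section~\ref{sec:open} states a remaining question.

\section{Preliminaries}\label{sec:prelim}

Write $[q]=\{1,\dots,q\}$. We use the following special case of the Combinatorial Nullstellensatz \cite{AlonCN}, and include its usual proof.

\begin{theorem}\label{thm:cn}
If a homogeneous polynomial $Q\in\Q[x_v:v\in V]$ vanishes on $[q]^V$, then each of its monomials has an exponent at least $q$.
\end{theorem}

\begin{proof}
The polynomial $x_v^q-(x_v-1)\cdots(x_v-q)$ has degree less than $q$ and agrees with $x_v^q$ on $[q]$. Substitute it for $x_v^q$ repeatedly, for all $v$, until every exponent is below $q$. The result still vanishes on $[q]^V$ and has degree less than $q$ in each variable, so it is zero. The substitutions create only terms of degree less than $\deg Q$, so any monomial of $Q$ with all exponents below $q$ would have survived.
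\end{proof}

For $c\in[q]^{V(H)}$ we have $P_H(c)\ne0$ exactly when $c$ is a proper colouring of $H$. Theorem~\ref{thm:cn} thus gives $\AT(H)\ge\chi(H)$. It also lets us compare two multigraphs.

\begin{lemma}\label{lem:grid}
Let $H$ and $H^*$ be multigraphs with the same ordered vertex set $V$ and equally many edges. If $P_H$ and $P_{H^*}$ agree on $[q]^V$, then $\AT(H)\le q$ if and only if $\AT(H^*)\le q$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cn} applied to $P_H-P_{H^*}$, a monomial with all exponents below $q$ has the same coefficient in both polynomials.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $H$ be a multigraph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $H'\subseteq H$, then $\AT(H')\le\AT(H)$.
\item If $|V(H)|\ge2$ and $v$ has degree $d<q$, then $\AT(H)\le q$ if and only if $\AT(H-v)\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P_{H'}$ divides $P_H$, each monomial of $P_H$ is a multiple of a monomial of $P_{H'}$. This gives (a) and one direction of (b). For the other direction, note that the terms of $P_H$ containing $x_v^d$ add up to $\pm x_v^dP_{H-v}$.
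\end{proof}

\section{The collapse theorem}\label{sec:collapse}

Let $G$ be uniquely $\chi$-colourable. For $i\ne j$ the subgraph induced by $V_i\cup V_j$ is connected, since otherwise swapping the two colours on one of its components would produce different classes. Hence $e(V_i,V_j)\ge m_i+m_j-1$, that is, $\mu_{ij}\ge1$.

Choose a representative $z_i\in V_i$ for each $i$. Let $G^*$ be the multigraph on $V(G)$ with the following edges (Figure~\ref{fig:steps}):
\begin{itemize}
\item $\mu_{ij}$ parallel edges between $z_i$ and $z_j$, for all $i<j$;
\item one edge from each $v\in V_i\setminus\{z_i\}$ to each $z_j$ with $j\ne i$.
\end{itemize}
The representatives span a copy of $M_G$, and the number of edges of $G^*$ between $V_i$ and $V_j$ is
\begin{equation}\label{eq:count}
\mu_{ij}+(m_i-1)+(m_j-1)=e(V_i,V_j).
\end{equation}
Also, $G^*$ is uniquely $\chi$-colourable with the same classes as $G$. Indeed, each $V_i$ is independent, and in a proper $\chi$-colouring the pairwise adjacent representatives use all the colours, so every $v\in V_i$ gets the colour of $z_i$.

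\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1.7pt},z/.style={circle,fill,inner sep=2pt}]
\node[z] (a0) at (0,1.6) {}; \node[v] (a1) at (0,0.8) {}; \node[v] (a2) at (0,0) {};
\node[z] (b0) at (1.8,1.6) {}; \node[v] (b1) at (1.8,0.8) {}; \node[v] (b2) at (1.8,0) {};
\foreach \i in {0,1,2}{\foreach \j in {0,1,2}{\draw (a\i)--(b\j);}}
\node at (0.9,-0.5) {$G$};
\draw[->,thick] (2.5,0.8)--node[above]{\small Step 1}(4.1,0.8);
\node[z] (c0) at (4.8,1.6) {}; \node[v] (c1) at (4.8,0.6) {}; \node[v] (c2) at (4.8,0) {};
\node[z] (d0) at (6.6,1.6) {}; \node[v] (d1) at (6.6,0.6) {}; \node[v] (d2) at (6.6,0) {};
\foreach \t in {-10,2,14,26,38}{\draw (c0) to[bend left=\t] (d0);}
\foreach \i in {1,2}{\draw (c\i)--(d0); \draw (d\i)--(c0);}
\node at (5.7,-0.5) {$G^*$};
\draw[->,thick] (7.3,0.8)--node[above]{\small Step 2}(8.9,0.8);
\node[z] (e0) at (9.6,0.8) {}; \node[z] (f0) at (11.4,0.8) {};
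\foreach \t in {-28,-14,0,14,28}{\draw (e0) to[bend left=\t] (f0);}
\node at (10.5,-0.5) {$M_G$};
\end{tikzpicture}
\caption{The proof for $G=K_{3,3}$, where $\mu_{12}=5$. Representatives are black, and universal vertices are not drawn. Here $\AT(M_G)=4$, so $f(G)=2$.}\label{fig:steps}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Put $q=\chi+k$, $H=G\vee K_k$ and $H^*=G^*\vee K_k$, the two joins having the same vertex set $V$.

\emph{Step 1: $\AT(H)\le q$ if and only if $\AT(H^*)\le q$.}
Let the universal vertices form singleton classes $V_{\chi+1},\dots,V_q$, and order $V$ class by class. Neither join has an edge inside a class. By \eqref{eq:count}, both have the same number $e_{ij}$ of edges between $V_i$ and $V_j$, for all $1\le i<j\le q$. In a proper $q$-colouring of either join, the universal vertices take $k$ colours that occur nowhere else. Only $\chi$ colours remain for $V(G)$, so the colouring is constant on each class.

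Now let $c\in[q]^V$. If $c$ is not constant on some class, then $P_H(c)=P_{H^*}(c)=0$. Otherwise $c$ has a single value $c_i$ on each $V_i$, and
\[
P_H(c)=\prod_{1\le i<j\le q}(c_i-c_j)^{e_{ij}}=P_{H^*}(c).
\]
Lemma~\ref{lem:grid} completes the step.

\emph{Step 2: $\AT(H^*)\le q$ if and only if $\AT(M_G)\le q$.}
The vertices of $G^*$ other than the representatives have degree $(\chi-1)+k=q-1$ in $H^*$. Delete them one at a time, which leaves $M_G\vee K_k$. The universal vertices now have degree $\chi+(k-1)=q-1$. Delete them too, which leaves $M_G$. Lemma~\ref{lem:delete}(b) applies to every deletion.

Since $\AT(H)\ge\chi(H)=q$, the two steps prove the equivalence. Finally, $M_G$ contains $K_\chi$, so $\AT(M_G)\ge\chi$, and the least $k\ge0$ with $\AT(M_G)\le\chi+k$ is $\AT(M_G)-\chi$.
\end{proof}

\section{Upper and lower bounds}\label{sec:bounds}

We need two facts about small multigraphs. First, expanding $(u_1-u_2)^\mu$ shows that
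\begin{equation}\label{eq:two}
\AT(M)=\lceil\mu/2\rceil+1\quad\text{if $M$ has two vertices and $\mu$ edges.}
\end{equation}
The second is \cite[Lemma~5.4]{Sikora}, which we prove by the argument of \cite{PG}.

\begin{lemma}\label{lem:half}
A multigraph $M$ with multiplicities $\mu_{ij}$ satisfies $\AT(M)\le1+\max_i\sum_{j\ne i}\lceil\mu_{ij}/2\rceil$.
\end{lemma}

\begin{proof}
Let $Q(u)=\prod_{i<j}(u_i-u_j)^{\lceil\mu_{ij}/2\rceil}$ and $w_i=\sum_{j\ne i}\lceil\mu_{ij}/2\rceil$, and write $u^w=\prod_iu_i^{w_i}$. Since $u_iu_j(u_i^{-1}-u_j^{-1})=u_j-u_i$, we have $Q(u)^2=\pm u^wQ(u)Q(u^{-1})$. Up to sign, the coefficient of $u^w$ in $Q^2$ is therefore the sum of the squares of the coefficients of $Q$, which is nonzero. As $P_M$ divides $Q^2$, some monomial of $P_M$ divides $u^w$.
\end{proof}

All our upper bounds come from the next proposition.

\begin{proposition}\label{prop:upper}
Let $V_1,\dots,V_\chi$ be the classes of a proper $\chi$-colouring of $G$. Choose $z_i\in V_i$ and put $b_{ij}=e(V_i\setminus\{z_i\},V_j\setminus\{z_j\})$. Then
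\[
f(G)\le\max_i\sum_{j\ne i}\lfloor b_{ij}/2\rfloor .
\]
\end{proposition}

\begin{proof}
Form $G^+$ from $G$ by adding, for each $i$, all missing edges between $z_i$ and $V(G)\setminus V_i$. For the same reason as $G^*$, the graph $G^+$ is uniquely $\chi$-colourable with classes $V_1,\dots,V_\chi$. It has $b_{ij}+|V_i|+|V_j|-1$ edges between $V_i$ and $V_j$, so $M_{G^+}$ has multiplicities $b_{ij}+1$. Lemma~\ref{lem:delete}(a) gives $f(G)\le f(G^+)$, and Theorem~\ref{thm:collapse} gives $f(G^+)=\AT(M_{G^+})-\chi$. Now apply Lemma~\ref{lem:half}, using $\lceil(b_{ij}+1)/2\rceil=\lfloor b_{ij}/2\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The upper bound is Proposition~\ref{prop:upper} with $b_{ij}\le(m-1)^2$.

For the lower bound, let $k=f(G)$ and $D=\chi+k-1$, and let $G'\subseteq G$ have $n'$ vertices. By Lemma~\ref{lem:delete}(a), some monomial of $P_{G'\vee K_k}$ has all exponents at most $D$. Swapping the variables of two universal vertices negates this polynomial, so the $k$ universal vertices have distinct exponents in that monomial. Its degree therefore satisfies
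\[
e(G')+n'k+\binom k2\le n'D+kD-\binom k2 ,
\]
which rearranges to $e(G')-(\chi-1)n'\le k\chi$.

Finally let $G=K_{m\star\chi}$ and $b=\lfloor(m-1)^2/2\rfloor$. If $m$ is even, the lower bound with $G'=G$ is $(\chi-1)m(m-2)/2=(\chi-1)b$, so the two bounds coincide. If $m$ is odd, then $P_{M_G}=\prod_{i<j}(u_i-u_j)^{2b+1}$ changes sign under every transposition of variables. Each of its monomials thus has $\chi$ distinct exponents, and if the largest is $L$, then $\binom\chi2(2b+1)\le\chi L-\binom\chi2$. Hence $L\ge(\chi-1)(b+1)$, and Theorem~\ref{thm:collapse} gives $f(G)\ge(\chi-1)b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
The inequality follows from Proposition~\ref{prop:upper}, because $\sum_{j\ne i}b_{ij}\le e(V_i,V(G)\setminus V_i)$. The same sum counts the edges across a partition of the $n-\chi$ non-representatives into two sets, so it is at most $(n-\chi)^2/4$. Hence $f(G)\le\lfloor(n-2)^2/8\rfloor$ if $\chi\ge2$, while $f(G)=0$ if $\chi=1$. For $G=K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$ we have $\mu_{12}=\lfloor(n-2)^2/4\rfloor+1$, so Theorem~\ref{thm:collapse} and \eqref{eq:two} give $f(G)=\lfloor(n-2)^2/8\rfloor$.
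\end{proof}

\section{Bipartite graphs}\label{sec:bip}

Disconnected bipartite graphs are not uniquely colourable. The two steps of Section~\ref{sec:collapse} still apply, because pairs of edges can be moved from one component to another.

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Put $B=\sum_C\lfloor\beta(C)/2\rfloor$, fix $k\ge0$ and let $q=k+2$. We must show that $\AT(G\vee K_k)\le q$ if and only if $k\ge B$. By Lemma~\ref{lem:delete}(b) we may assume that $G$ has no isolated vertices. Order the vertices so that one side of a bipartition comes first, then the other side, then the universal vertices.

\emph{Step 1: moving edges.}
Choose a spanning tree of each component $C$ and mark one of its edges. Form $G^*$ from these trees by doubling the marked edge whenever $\beta(C)$ is odd, and then adding $2B$ more copies of the marked edge of one fixed component $C_0$. Thus each $C$ loses $2\lfloor\beta(C)/2\rfloor$ edges, and $C_0$ receives all the lost edges.

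The joins $G\vee K_k$ and $G^*\vee K_k$ have the same proper colourings from $[q]$. Each of these uses just two colours $s,t$ on $V(G)$. All edges within a component $C$ then contribute the same factor $d_C=\pm(s-t)$ to either graph polynomial. Since $d_C^2$ does not depend on $C$, the two polynomials take the same value at this colouring. They both vanish at improper colourings, so by Lemma~\ref{lem:grid} we may replace $G$ by $G^*$.

\emph{Step 2: deleting vertices.}
A vertex of degree $1$ in $G^*$ has degree $q-1$ in the join. By Lemma~\ref{lem:delete}(b), we may prune each component down to the ends of its marked edge. For $C\ne C_0$ this edge $vw$ is single or double. If it is single, delete $v$ and $w$ by the same lemma. If it is double, the current multigraph $H$ satisfies
\[
P_H=\pm P_{H-v-w}\cdot(x_v-x_w)^2\prod_{i=1}^k(x_v-y_i)(x_w-y_i),
\]
where the $y_i$ are the variables of the universal vertices. The coefficient of $x_v^{q-1}x_w^{q-1}$ here is $\pm2P_{H-v-w}$. Together with Lemma~\ref{lem:delete}(a), this shows that deleting $v$ and $w$ again does not affect whether $\AT\le q$.

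Once only $C_0$ remains, the universal vertices have degree $q-1$ and can be deleted. We are left with two vertices and $2B+1$ or $2B+2$ edges. By \eqref{eq:two} this multigraph has Alon--Tarsi number $B+2$, which is at most $q$ exactly when $k\ge B$.
\end{proof}

\section{An open problem}\label{sec:open}

Sikora \cite[Question~9.4]{Sikora} asks for a combinatorial proof of Theorem~\ref{thm:collapse} and suggests a sign-reversing involution. The coefficients of a graph polynomial are signed counts of orientations with given out-degrees \cite{AT}. In these terms, Step~2 of Section~\ref{sec:collapse} just directs all edges away from the vertex being deleted. Step~1 remains algebraic.

\begin{question}
Let $H$ and $H^*$ be as in Section~\ref{sec:collapse}, and prescribe out-degrees that are all less than $q$. Is there an explicit involution showing that $H$ and $H^*$ have the same signed number of orientations with these out-degrees?
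\end{question}

\end{document}
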